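\documentclass[reqno,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\d}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\bbM}{\mathbb M}
\newcommand{\Rinf}{\R\cup\{+\infty\}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rmH}{\mathrm H}
\newcommand{\rmE}{\mathrm E}
\newcommand{\rmX}{\mathrm X}
\newcommand{\rmQ}{\mathrm Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cPP}{\cP\kern-4.5pt\cP}
\newcommand{\sfc}{\mathsf c}
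\newcommand{\sfd}{\mathsf d}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfw}{\mathsf w}
\newcommand{\sfW}{\mathsf W}
\newcommand{\ttM}{\mathtt M}
\newcommand{\ttN}{\mathtt N}
\newcommand{\ttP}{\mathtt P}
\newcommand{\FF}{\mathscr F}
\newcommand{\GG}{\mathscr G}
\newcommand{\ff}{\boldsymbol f}
\newcommand{\ii}{\boldsymbol i}
\newcommand{\ggamma}{\boldsymbol\gamma}
\newcommand{\mmu}{\boldsymbol\mu}
\newcommand{\ttheta}{\boldsymbol\theta}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\RGamma}{\mathrm R\Gamma}
\newcommand{\tsub}{\boldsymbol\partial_{\mathrm t}}
\newcommand{\mmsc}[2]{[\![#1,#2]\!]}

\title{Lipschitz images of Hilbert spaces and a short solution\\
to the Monge problem for laws of random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pinzi and Savar\'e on quadratic Optimal Transport in $\cP_2(\cP_2(\rmH))$, where $\rmH$ is a separable Hilbert space. It states that, when the source is super-regular, the optimal coupling and the optimal random coupling are unique, and both are induced by the Wasserstein gradient of a totally convex potential.

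The proof rests on a single criterion for Monge maps in a $1$-Lipschitz image of a Hilbert space, which we apply twice. For the identity of $\rmH$ it gives Brenier's theorem. This is what is needed to apply it again, to the law map from $L^2$ to $\cP_2(\rmH)$. No property of the lifted potential has to be established, not even its convexity.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Brenier's solution \cite{Bre91} of the quadratic Monge problem in $\R^d$ can be traced to two facts. Optimal couplings are concentrated on the subdifferential of a convex function, and a subdifferential is single valued outside a small set. Zaj\'\i\v cek \cite{Zaj79} determined how small: in every separable Hilbert space $\rmH$, the exceptional set is covered by countably many graphs of differences of convex Lipschitz functions, called d.c.~hypersurfaces. Hence, if $\mu\in\cP_2(\rmH)$ is \emph{regular}, i.e.~it vanishes on these graphs, then for every $\nu\in\cP_2(\rmH)$ the minimum
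\[
\sfw_2^2(\mu,\nu):=\min_{\ggamma\in\Gamma(\mu,\nu)}\int|x-y|^2\,\d\ggamma(x,y)
\]
is attained at only one coupling, and this coupling is induced by a map (see \cite{GM96,AGS08,Gig11}).

\subsubsection*{The Monge problem for random measures}
For two laws of random measures $\ttM,\ttN\in\cPP_2(\rmH):=\cP_2(\cP_2(\rmH))$, the corresponding problem is
\begin{equation}\label{eq:WW}
\sfW_2^2(\ttM,\ttN):=\min_{\Pi\in\Gamma(\ttM,\ttN)}\int\sfw_2^2(\mu,\nu)\,\d\Pi(\mu,\nu).
\end{equation}
Emami and Pass \cite{EP25} first studied it, over a Riemannian manifold. In the Hilbert case one can use Lions' representation of measures \cite{Car13} by the law map $\iota(X):=X_\sharp\bbM$, which is defined on $\cH:=L^2(\rmQ,\bbM;\rmH)$ for an atomless probability space $(\rmQ,\bbM)$. Pinzi and Savar\'e \cite{PS25} call $\ttM$ \emph{super-regular} if
\begin{enumerate}
\item[(R1)] $\ttM$-almost every $\mu$ is regular;
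\item[(R2)] $\ttM(B)=0$ whenever $B$ is Borel and $\iota^{-1}(B)$ is covered by countably many d.c.~hypersurfaces of $\cH$.
\end{enumerate}
Their main result \cite[Theorem 6.15]{PS25} says that in this case \eqref{eq:WW} has a unique solution. It sends $\mu$ to $\ff(\cdot,\mu)_\sharp\mu$, where the Borel field $\ff$ is the Wasserstein gradient of a totally convex Kantorovich potential. The full statement is Theorem \ref{thm:main} below.

Beiglb\"ock, Pammer and Schrott \cite{BPS25} independently obtained Brenier theorems on $\cP_2(\rmH)$ and on its iterates, with reference measures built from Wiener processes. Pinzi \cite{Pin26} then treated $L^p$ costs on strictly convex Banach spaces, with Gaussian null sets in place of d.c.~hypersurfaces.

These three papers develop a two-way correspondence between potentials and subdifferentials on the space of measures and their counterparts on the space of maps. In \cite{PS25,BPS25} it is based on approximation by measure-preserving isomorphisms and on the fact that lifting commutes with conjugation. The proof in \cite{PS25} also uses maximal totally monotone fields \cite{CSS23}, the non-branching of geodesics in $\cPP_2(\rmH)$, and a reduction to bounded targets.

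\subsubsection*{One criterion, applied twice}
We will show that all this can be replaced by the fact that $\iota$ is $1$-Lipschitz. Let $U,V$ be optimal dual functions for the cost $\frac12\sfw_2^2$, and suppose that $U(\mu)+V(\nu)=\frac12\sfw_2^2(\mu,\nu)$ with $\mu$ regular. Take any $X\in\iota^{-1}(\mu)$ and set $Y:=T\circ X$, where $T$ is the Brenier map from $\mu$ to $\nu$. Then
\begin{equation}\label{eq:idea}
U(\iota(Z))+V(\nu)\le\tfrac12\sfw_2^2(\iota(Z),\nu)\le\tfrac12\|Z-Y\|_\cH^2
\quad\text{for all }Z\in\cH,\text{ with equality at }Z=X.
\end{equation}
In other words, $Y$ is a subgradient of $\frac12\|\cdot\|_\cH^2-U\circ\iota$ at $X$. Two different destinations $\nu$ give two subgradients with different laws, and they do so at \emph{every} point of $\iota^{-1}(\mu)$. Zaj\'\i\v cek's covering holds for the subdifferential of an arbitrary function, so (R2) rules this out for almost every $\mu$.

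The argument works in any $1$-Lipschitz image of a Hilbert space (Theorem \ref{thm:criterion}). For the identity map it produces the Brenier map $T$ used above. We therefore quote neither Brenier's nor Zaj\'\i\v cek's theorem. The proof relies only on Kantorovich duality and the general measure theory listed in Section \ref{sec:prel}.

The ideas of lifting the potential to $\cH$ and of differentiating it there come from \cite{PS25,BPS25}. The composition $T\circ X$ appears in \cite[Theorem 6.13]{PS25}. Kantorovich potentials are lifted along metric quotients in \cite[Lemma 3.1]{GKMS18}. Our contribution is the metric criterion, and the observation that the one-sided estimate \eqref{eq:idea} is the only link needed between $\cP_2(\rmH)$ and $\cH$.

\subsubsection*{Plan of the paper}
Section \ref{sec:prel} fixes notation. Section \ref{sec:criterion} proves the criterion and applies it twice, which already settles the Monge problem for \eqref{eq:WW}. Section \ref{sec:potentials} translates duality into the language of totally convex functions, and Section \ref{sec:Monge} completes the proof of the theorem. We close with two by-products: (R2) implies (R1) when $\rmH=\R$, and the criterion can be iterated.

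\section{Notation and preliminary results}\label{sec:prel}

Our notation follows \cite{PS25}.
\begin{center}\small
\begin{tabular}{ll}
$\rmH,\ \rmE$ & separable real Hilbert spaces;\\
$(\rmX,\sfd)$ & a complete and separable metric space;\\
$\cP_2(\rmX)$ & Borel probability measures with finite quadratic moment;\\
$\Gamma(\cdot,\cdot),\ \Gamma_o(\cdot,\cdot)$ & couplings, and optimal couplings for the cost $\sfd^2$;\\
$\sfW_{2,\sfd}$ & the Wasserstein metric of $\cP_2(\rmX)$, which is complete and separable;\\
$\sfw_2,\ \sfW_2$ & the Wasserstein metrics of $\cP_2(\rmH)$ and $\cPP_2(\rmH)$;\\
$\sfm_2^2(\mu)$ & the moment $\int|x|^2\,\d\mu$;\\
$f_\sharp,\ \pi^i$ & push-forward by $f$, and the $i$-th projection;\\
$\ii,\ \id$ & the identity of $\rmH$, and of a general set;\\
$(\rmQ,\bbM)$ & a standard Borel space with an atomless probability measure;\\
$\cH,\ \iota$ & the separable Hilbert space $L^2(\rmQ,\bbM;\rmH)$, and the law map.
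\end{tabular}
\end{center}
A property holds almost everywhere if it holds on a Borel set of full measure. We use the following standard facts about Polish spaces.
\begin{enumerate}
\item[(F1)] The projection of a Borel subset of a product is measurable for the completion of every Borel probability measure \cite[21.10]{Kec95}.
\item[(F2)] A map defined on a Borel set is Borel if its graph is Borel \cite[14.12]{Kec95}.
\item[(F3)] Two probability measures on $\rmX_1\times\rmX_2$ and $\rmX_2\times\rmX_3$ with the same marginal on $\rmX_2$ are marginals of one measure on $\rmX_1\times\rmX_2\times\rmX_3$ (gluing, \cite[Lemma 5.3.2]{AGS08}).
\item[(F4)] If $T$ is an integrable $\rmH$-valued map, its conditional expectations along an increasing sequence of $\sigma$-algebras generating the Borel sets converge to $T$ almost everywhere \cite[Section V.2]{DU77}.
\end{enumerate}
We also use tacitly that $\mu\mapsto\int\zeta(x,\mu)\,\d\mu(x)$ is Borel on $\cP_2(\rmH)$ for every bounded or nonnegative Borel $\zeta$, and that these maps generate the Borel $\sigma$-algebra.

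\subsection{Kantorovich duality}
Let $\alpha,\beta\in\cP_2(\rmX)$ and $\sfc:=\frac12\sfd^2$. Two Borel functions $U,V:\rmX\to\R\cup\{-\infty\}$ form an \emph{optimal pair} for $\alpha,\beta$ if $U\in L^1(\alpha)$, $V\in L^1(\beta)$, and
\begin{equation}\label{eq:pair}
U(x)+V(y)\le\sfc(x,y)\quad\text{for all }x,y\in\rmX,\qquad
\int U\,\d\alpha+\int V\,\d\beta=\tfrac12\sfW_{2,\sfd}^2(\alpha,\beta).
\end{equation}
Its \emph{contact set} is the Borel set
\[
C:=\{(x,y):U(x)+V(y)=\sfc(x,y)\},\qquad\text{with sections}\quad C(x):=\{y:(x,y)\in C\}.
\]
By \eqref{eq:pair}, every optimal coupling is concentrated on $C$. We write $U^\sfc(y):=\inf_x\big(\sfc(x,y)-U(x)\big)$.

\begin{theorem}[Duality, {\cite[Theorem 5.10(iii)]{Vil09}}]\label{thm:duality}
The set $\Gamma_o(\alpha,\beta)$ is not empty, and there is an optimal pair with $V=U^\sfc$ and $U=V^\sfc$.
\end{theorem}

\subsection{Regular and super-regular measures}
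A \emph{d.c.~hypersurface} of $\rmE$ is a set
\[
\big\{e+(g(e)-h(e))\,v:\ e\in v^\perp\big\},
\]
where $v$ is a unit vector and $g,h:v^\perp\to\R$ are convex and Lipschitz. A set is \emph{$\sigma$-d.c.} if countably many d.c.~hypersurfaces cover it. A measure in $\cP_2(\rmE)$ is \emph{regular} if it vanishes on every d.c.~hypersurface. A law $\ttM\in\cPP_2(\rmH)$ is \emph{super-regular} if it satisfies (R1) and (R2) \cite[Definition 6.6]{PS25}.

The law map $\iota:\cH\to\cP_2(\rmH)$ is $1$-Lipschitz, because $(X,Y)_\sharp\bbM$ is a coupling of $\iota(X)$ and $\iota(Y)$.

\section{Monge maps in Lipschitz images of a Hilbert space}\label{sec:criterion}

\subsection{Points with two subgradients}
For an arbitrary $\Phi:\rmE\to\Rinf$, we write $w\in\partial\Phi(z)$ if $\Phi(z)<\infty$ and $\Phi(z')\ge\Phi(z)+\la w,z'-z\ra$ for all $z'\in\rmE$. The set $\partial\Phi(z)$ is convex.

For continuous convex functions, the next lemma is due to Zaj\'\i\v cek \cite{Zaj79}; see also \cite[Theorem 4.20]{BL00}. We adapt the classical argument. Since we bound the slopes, no assumption on $\Phi$ is needed.

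\begin{lemma}[Zaj\'\i\v cek's covering]\label{le:Z}
For every $\Phi:\rmE\to\Rinf$, the set $\Sigma(\Phi):=\{z:\#\partial\Phi(z)\ge2\}$ is $\sigma$-d.c.
\end{lemma}
\begin{proof}
We may assume that $\Phi$ is finite somewhere. Let $k\in\mathbb N$, $a\in\mathbb Q$, and let $v$ belong to a fixed countable dense subset of the unit sphere. Denote by $h_{k,v,a}$ the supremum of all affine functions $\la w,\cdot\ra+r\le\Phi$ with $|w|\le k$ and $\la w,v\ra=a$. If there is at least one such function, then $h_{k,v,a}$ is finite, convex and $k$-Lipschitz, lies below $\Phi$, and satisfies
\[
h_{k,v,a}(e+tv)=h_{k,v,a}(e)+at .
\]

Let $z\in\Sigma(\Phi)$, so that $\partial\Phi(z)$ contains a nontrivial segment. Choose $k$ bounding the norm on this segment, and $v$ not orthogonal to its direction. Then $\la\cdot,v\ra$ takes two rational values $a<b$ on the segment. The two corresponding affine minorants touch $\Phi$ at $z$, so $h_{k,v,a}(z)=\Phi(z)=h_{k,v,b}(z)$. Writing $z=e+tv$ with $e\in v^\perp$, we get
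\[
t=\frac{h_{k,v,a}(e)-h_{k,v,b}(e)}{b-a}.
\]
Thus $z$ lies on a d.c.~hypersurface that depends only on $(k,v,a,b)$.
\end{proof}

\subsection{The criterion}
\begin{definition}[Liftable points and $p$-regular measures]\label{def:p}
Let $p:\rmE\to\rmX$ be $1$-Lipschitz.
\begin{itemize}
\item[-] A point $x\in\rmX$ is \emph{$p$-liftable} if for every $z\in p^{-1}(x)$ and every $y\in\rmX$ there is $w\in p^{-1}(y)$ with $|z-w|=\sfd(x,y)$.
\item[-] A Borel set $B\subset\rmX$ is \emph{$p$-exceptional} if $p^{-1}(B)$ is $\sigma$-d.c.
\item[-] A measure $\alpha\in\cP_2(\rmX)$ is \emph{$p$-regular} if $\alpha$-almost every point is $p$-liftable and $\alpha$ vanishes on all $p$-exceptional sets.
\end{itemize}
\end{definition}
Liftability is the defining property of a submetry \cite{BG00}, required along one fibre only.

\begin{theorem}[Monge maps for $p$-regular measures]\label{thm:criterion}
Let $\alpha\in\cP_2(\rmX)$ be $p$-regular, let $\beta\in\cP_2(\rmX)$, and let $C$ be the contact set of any optimal pair $(U,V)$. There are a Borel set $D$ with $\alpha(D)=1$ and a Borel map $F:D\to\rmX$ such that
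\[
C(x)=\{F(x)\}\quad\text{for every }x\in D,\qquad
\Gamma_o(\alpha,\beta)=\{(\id\times F)_\sharp\alpha\}.
\]
\end{theorem}
\begin{proof}
Let $L$ be a Borel set of liftable points with $\alpha(L)=1$, and put
\[
S:=\{x\in L:\#C(x)\ge2\},\qquad \Phi(z):=\tfrac12|z|^2-U(p(z)).
\]
Take $x\in S$, $z\in p^{-1}(x)$ and $y\in C(x)$. Choose $w\in p^{-1}(y)$ with $|z-w|=\sfd(x,y)$. For all $z'\in\rmE$ we have
\[
U(p(z'))+V(y)\le\tfrac12\sfd^2(p(z'),p(w))\le\tfrac12|z'-w|^2,
\]
with equalities at $z'=z$. Equivalently, $\Phi(z')\ge\la w,z'\ra+V(y)-\frac12|w|^2$, with equality at $z'=z$. So $w\in\partial\Phi(z)$. Different points $y=p(w)$ give different vectors $w$, and therefore
\[
p^{-1}(S)\subset\Sigma(\Phi).
\]
By Lemma \ref{le:Z}, every Borel subset of $S$ is $p$-exceptional, hence $\alpha$-negligible.

The set $S$ is the projection of the Borel set $\{(x,y,y'):x\in L,\ y,y'\in C(x),\ y\ne y'\}$. By (F1) it is $\alpha$-measurable, so $\alpha(S)=0$. The set $\pi^1(C)$ is also $\alpha$-measurable, and it has full measure because an optimal coupling is concentrated on $C$. Choose a Borel set $D\subset(L\cap\pi^1(C))\setminus S$ of full measure. Then $C\cap(D\times\rmX)$ is the graph of a map $F$, which is Borel by (F2). Every optimal coupling is concentrated on this graph, so it equals $(\id\times F)_\sharp\alpha$.
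\end{proof}

\subsection{The two applications}
\begin{corollary}[Brenier's theorem in $\rmH$]\label{cor:Brenier}
If $\mu\in\cP_2(\rmH)$ is regular and $\nu\in\cP_2(\rmH)$, then $\Gamma_o(\mu,\nu)=\{(\ii\times T)_\sharp\mu\}$ for a Borel map $T\in L^2(\mu;\rmH)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:criterion} with $\rmE=\rmX=\rmH$ and $p=\ii$, for which every point is liftable.
\end{proof}

\begin{corollary}[Super-regular laws are $\iota$-regular]\label{cor:super}
Every super-regular $\ttM\in\cPP_2(\rmH)$ satisfies the hypothesis of Theorem \ref{thm:criterion} with $\rmE=\cH$, $\rmX=\cP_2(\rmH)$ and $p=\iota$.
\end{corollary}
\begin{proof}
Let $\mu$ be regular, $X\in\iota^{-1}(\mu)$ and $\nu\in\cP_2(\rmH)$. With $T$ as in Corollary \ref{cor:Brenier}, the map $Y:=T\circ X$ has law $\nu$, and $\|X-Y\|_\cH=\sfw_2(\mu,\nu)$. So regular measures are $\iota$-liftable, and by (R1) they have full $\ttM$-measure. Condition (R2) says exactly that $\ttM$ vanishes on $\iota$-exceptional sets.
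\end{proof}

Problem \eqref{eq:WW} therefore has a unique solution, and it is of Monge type. It remains to describe this solution, for which $\cH$ is no longer needed.

\section{Totally convex potentials and their subdifferentials}\label{sec:potentials}

We recall the notions from \cite{CSS23,PS25} that enter the statement of the theorem. The \emph{maximal correlation pairings} are
\[
[\mu,\nu]:=\max_{\ggamma\in\Gamma(\mu,\nu)}\int\la x,y\ra\,\d\ggamma
=\tfrac12\big(\sfm_2^2(\mu)+\sfm_2^2(\nu)-\sfw_2^2(\mu,\nu)\big),\qquad
\mmsc\ttM\ttN:=\max_{\Pi\in\Gamma(\ttM,\ttN)}\int[\mu,\nu]\,\d\Pi .
\]
Their maximizers are the optimal couplings. The \emph{conjugate} of a proper function $\phi:\cP_2(\rmH)\to\Rinf$ is $\phi^\star(\nu):=\sup_\mu\big([\mu,\nu]-\phi(\mu)\big)$.

\begin{definition}[Total convexity and optimal potentials]
A function $\phi$ is \emph{totally convex} if $\phi(\mu_t)\le(1-t)\phi(\mu_0)+t\phi(\mu_1)$ whenever $t\in(0,1)$ and $\mu_t$ is the law of $x_t:=(1-t)x_0+tx_1$ under some $\mmu\in\Gamma(\mu_0,\mu_1)$.

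An \emph{optimal Kantorovich potential} for $\ttM,\ttN$ is a proper, lower semicontinuous, totally convex $\phi$ such that $\phi\in L^1(\ttM)$, $\phi^\star\in L^1(\ttN)$ and $\int\phi\,\d\ttM+\int\phi^\star\,\d\ttN=\mmsc\ttM\ttN$.
\end{definition}

\begin{definition}[Total subdifferential]
A plan $\ggamma\in\cP_2(\rmH\times\rmH)$ belongs to $\tsub\phi[\mu]$ if $\pi^1_\sharp\ggamma=\mu$, $\phi(\mu)<\infty$, and
\begin{equation}\label{eq:tsub}
\phi(\mu')-\phi(\mu)\ge\int\la y,x'-x\ra\,\d\ttheta(x,y;x')
\quad\text{for all }\mu'\in\cP_2(\rmH),\ \ttheta\in\Gamma(\ggamma,\mu').
\end{equation}
The \emph{minimal section} at $\mu$ is the element of $\tsub\phi[\mu]$ that minimizes $\int|y|^2\,\d\ggamma$. The field $\nabla_W\phi(\cdot,\mu)$ is the conditional mean of $y$ given $x$ under this plan.
\end{definition}
We will only meet the case $\tsub\phi[\mu]=\{(\ii\times T)_\sharp\mu\}$, in which $\nabla_W\phi(\cdot,\mu)=T$.

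The facts in the next lemma are known \cite[Proposition 3.5, Corollary 4.9, Theorem 5.4]{PS25}, and \cite{Pin26} studies total superdifferentials without lifting for general costs. Each claim takes one gluing; the first gluing is the one in \cite[Proposition 3.5]{PS25}.

\begin{lemma}[Potentials and contact sets]\label{le:potentials}
Let $\ttM,\ttN\in\cPP_2(\rmH)$.
\begin{enumerate}
\item An optimal Kantorovich potential exists.
\item If $\phi$ is any such potential, then $(\frac12\sfm_2^2-\phi,\ \frac12\sfm_2^2-\phi^\star)$ is an optimal pair, and its contact set $C$ satisfies
\begin{equation}\label{eq:tsub-contact}
\tsub\phi[\mu]=\bigcup_{\nu\in C(\mu)}\Gamma_o(\mu,\nu)\quad\text{for every }\mu\in\cP_2(\rmH).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
If $U=\frac12\sfm_2^2-\phi$ and $V=\frac12\sfm_2^2-\psi$, then
\[
\tfrac12\sfw_2^2(\mu,\nu)-U(\mu)-V(\nu)=\phi(\mu)+\psi(\nu)-[\mu,\nu].
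\]
Hence $V=U^\sfc$ means $\psi=\phi^\star$, and the integral identity in \eqref{eq:pair} means $\int\phi\,\d\ttM+\int\psi\,\d\ttN=\mmsc\ttM\ttN$.

\smallskip\noindent\underline{Claim 1.}
Theorem \ref{thm:duality} gives integrable $\phi,\psi$ with $\psi=\phi^\star$ and $\phi=\psi^\star$ that satisfy this identity. As $\phi$ is a supremum of the continuous functions $[\cdot,\nu]-\psi(\nu)$, it suffices to show that $[\cdot,\nu]$ is totally convex. Given $\mmu\in\Gamma(\mu_0,\mu_1)$ and $t$, (F3) provides a law $\ttheta$ of $(x_0,x_1,y)$ under which $(x_0,x_1)$ has law $\mmu$ and $(x_t,y)$ has law in $\Gamma_o(\mu_t,\nu)$. Then
\[
[\mu_t,\nu]=\int\la x_t,y\ra\,\d\ttheta\le(1-t)[\mu_0,\nu]+t[\mu_1,\nu].
\]

\noindent\underline{Claim 2.}
The opening remark shows that the pair is optimal and that $C=\{\phi(\mu)+\phi^\star(\nu)=[\mu,\nu]\}$. Let $\ggamma\in\Gamma(\mu,\nu)$. By (F3), the maximum of $\int\la y,x'\ra\,\d\ttheta$ over $\ttheta\in\Gamma(\ggamma,\mu')$ equals $[\mu',\nu]$. Taking the supremum over $\mu'$ in \eqref{eq:tsub}, we see that $\ggamma\in\tsub\phi[\mu]$ if and only if
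\[
\phi(\mu)+\phi^\star(\nu)\le\int\la x,y\ra\,\d\ggamma .
\]
We always have $\int\la x,y\ra\,\d\ggamma\le[\mu,\nu]\le\phi(\mu)+\phi^\star(\nu)$. So this happens if and only if $\ggamma$ is optimal and $\nu\in C(\mu)$.
\end{proof}

\section{Solution to the strict Monge problem}\label{sec:Monge}

\subsection{Random couplings and the strict Monge formulation}
Let $\RGamma(\ttM,\ttN)$ be the set of $\ttP\in\cPP_2(\rmH\times\rmH)$ with $(\pi^1_\sharp)_\sharp\ttP=\ttM$ and $(\pi^2_\sharp)_\sharp\ttP=\ttN$. For such a \emph{random coupling} we have
\begin{equation}\label{eq:chain}
\iint|x-y|^2\,\d\ggamma\,\d\ttP(\ggamma)
\ge\int\sfw_2^2(\pi^1_\sharp\ggamma,\pi^2_\sharp\ggamma)\,\d\ttP(\ggamma)
\ge\sfW_2^2(\ttM,\ttN).
\end{equation}
We denote by $\RGamma_o(\ttM,\ttN)$ the set of minimizers of the left-hand side. A random coupling is \emph{fully deterministic} if it is concentrated on a Borel set of plans of the form $(\ii\times T)_\sharp\mu$ on which $\pi^1_\sharp$ is injective. We set $\bar\ttM:=\int\mu\otimes\delta_\mu\,\d\ttM(\mu)$, a probability measure on $\rmH\times\cP_2(\rmH)$.

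\begin{problem}[Strict Monge formulation]\label{prob}
Find a Borel field $\ff\in L^2(\bar\ttM;\rmH)$ such that $\mu\mapsto\ff(\cdot,\mu)_\sharp\mu$ pushes $\ttM$ to $\ttN$ and
\[
\int|\ff(x,\mu)-x|^2\,\d\bar\ttM(x,\mu)=\sfW_2^2(\ttM,\ttN).
\]
\end{problem}

A field $\ff$ is \emph{totally cyclically monotone} on $D\subset\cP_2(\rmH)$ if
\begin{equation}\label{eq:tcm}
\sum_{j=1}^n\int\la\ff(x_j,\mu_j),x_j-x_{\sigma(j)}\ra\,\d\mmu(x_1,\dots,x_n)\ge0
\end{equation}
for all $n$, all $\mu_1,\dots,\mu_n\in D$, all $\mmu\in\Gamma(\mu_1,\dots,\mu_n)$ and all permutations $\sigma$.

\subsection{The theorem for super-regular measures}
\begin{theorem}[Pinzi--Savar\'e]\label{thm:main}
Let $\rmH$ be a separable Hilbert space, let $\ttM\in\cPP_2(\rmH)$ be super-regular, and let $\ttN\in\cPP_2(\rmH)$.
\begin{enumerate}
\item $\Gamma_o(\ttM,\ttN)$ has exactly one element $\Pi$, and $\RGamma_o(\ttM,\ttN)$ has exactly one element $\ttP$. Moreover, $\ttP$ is fully deterministic and $\Pi=(\pi^1_\sharp,\pi^2_\sharp)_\sharp\ttP$.
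\item Problem \ref{prob} has a solution $\ff$, which is unique in $L^2(\bar\ttM;\rmH)$. The law $\ttP$ is the image of $\ttM$ under $\mu\mapsto(\ii\times\ff(\cdot,\mu))_\sharp\mu$.
\item Optimal Kantorovich potentials exist. For each such potential $\phi$ there is a Borel set $D$ with $\ttM(D)=1$ such that
\[
\tsub\phi[\mu]=\big\{(\ii\times\ff(\cdot,\mu))_\sharp\mu\big\}\quad\text{for every }\mu\in D.
\]
In particular, $\ff=\nabla_W\phi$ $\bar\ttM$-almost everywhere, and $\ff$ is totally cyclically monotone on $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{le:potentials} we can fix an optimal Kantorovich potential $\phi$, with contact set $C$. Corollary \ref{cor:super} and Theorem \ref{thm:criterion} give a Borel set $D$ of full measure and a Borel map $\FF:D\to\cP_2(\rmH)$ such that $C(\mu)=\{\FF(\mu)\}$ on $D$, and such that $\Pi:=(\id\times\FF)_\sharp\ttM$ is the only element of $\Gamma_o(\ttM,\ttN)$. By (R1) we may assume that all $\mu\in D$ are regular. Then \eqref{eq:tsub-contact} and Corollary \ref{cor:Brenier} yield
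\begin{equation}\label{eq:G}
\tsub\phi[\mu]=\Gamma_o(\mu,\FF(\mu))=\{\GG(\mu)\},\qquad
\GG(\mu)=(\ii\times T_\mu)_\sharp\mu,\qquad\mu\in D.
\end{equation}
The graph of $\GG:D\to\cP_2(\rmH\times\rmH)$ is defined by the Borel conditions
\[
\mu\in D,\qquad\pi^1_\sharp\ggamma=\mu,\qquad\pi^2_\sharp\ggamma=\FF(\mu),\qquad
\int|x-y|^2\,\d\ggamma=\sfw_2^2(\mu,\FF(\mu)).
\]
So $\GG$ is Borel by (F2).

\smallskip\noindent\underline{Claim 1.}
The law $\ttP:=\GG_\sharp\ttM$ belongs to $\RGamma(\ttM,\ttN)$ and projects to $\Pi$. It gives equalities in \eqref{eq:chain}, so it is optimal. It is fully deterministic, since it is concentrated on the Borel set $\{\ggamma:\pi^1_\sharp\ggamma\in D,\ \ggamma=\GG(\pi^1_\sharp\ggamma)\}$.

Any other minimizer $\ttP'$ also gives equalities in \eqref{eq:chain}. The second equality shows that $\ttP'$ projects to $\Pi$, and the first that $\ttP'$-almost every $\ggamma$ is optimal. By \eqref{eq:G}, $\ggamma=\GG(\pi^1_\sharp\ggamma)$ for $\ttP'$-almost every $\ggamma$, so $\ttP'=\ttP$.

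\smallskip\noindent\underline{Claim 2.}
We use Doob's martingale construction to choose the maps $T_\mu$ in a jointly Borel way. Take an increasing sequence of finite Borel partitions $\mathcal A_n$ of $\rmH$ that generates the Borel sets, and define the Borel maps
\[
\ff_n(x,\mu):=\sum_{A\in\mathcal A_n,\ \mu(A)>0}\frac{\mathbf 1_A(x)}{\mu(A)}\int_{A\times\rmH}y\,\d\GG(\mu),
\qquad(x,\mu)\in\rmH\times D.
\]
Set $\ff:=\lim_n\ff_n$ where $\mu\in D$ and the limit exists, and $\ff:=0$ elsewhere. For $\mu\in D$, the map $\ff_n(\cdot,\mu)$ is the conditional expectation of $T_\mu$ given $\mathcal A_n$ under $\mu$. By (F4), $\ff(\cdot,\mu)=T_\mu$ $\mu$-almost everywhere. Therefore $\ff(\cdot,\mu)_\sharp\mu=\FF(\mu)$, and
\[
\int|\ff|^2\,\d\bar\ttM=\int\sfm_2^2\,\d\ttN<\infty,\qquad
\int|\ff-x|^2\,\d\bar\ttM=\int\sfw_2^2(\mu,\FF(\mu))\,\d\ttM=\sfW_2^2(\ttM,\ttN).
\]
So $\ff$ solves Problem \ref{prob} and induces $\ttP$.

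If $\ff'$ is another solution, the image of $\ttM$ under $\GG'(\mu):=(\ii\times\ff'(\cdot,\mu))_\sharp\mu$ is a random coupling of cost $\sfW_2^2(\ttM,\ttN)$. By Claim 1 it equals $\ttP$. Hence $\GG'(\mu)=\GG(\pi^1_\sharp\GG'(\mu))=\GG(\mu)$ for $\ttM$-almost every $\mu$, that is, $\ff'=\ff$ $\bar\ttM$-almost everywhere.

\smallskip\noindent\underline{Claim 3.}
The formula for $\tsub\phi[\mu]$ is \eqref{eq:G}. The potential $\phi$ was arbitrary, and by Claim 2 the field $\ff$ does not depend on it, up to an $\ttM$-negligible set of measures that we remove from $D$. Finally, let $\mmu$ and $\sigma$ be as in \eqref{eq:tcm}. Choosing for $\ttheta$ in \eqref{eq:tsub} the law of $(x_j,\ff(x_j,\mu_j);x_{\sigma(j)})$ under $\mmu$, we get
\[
\phi(\mu_{\sigma(j)})-\phi(\mu_j)\ge\int\la\ff(x_j,\mu_j),x_{\sigma(j)}-x_j\ra\,\d\mmu .
\]
Summing over $j$ gives \eqref{eq:tcm}.
\end{proof}

\subsection{Two by-products}
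The results below are not used in the proof of Theorem \ref{thm:main}.

\subsubsection*{The one-dimensional case}
When $\rmH=\R$, the image under $\iota$ of every nondegenerate Gaussian measure on $\cH$ is super-regular \cite[Theorem 6.19]{PS25}. The proof given there uses Karhunen--Lo\`eve expansions. Since such Gaussian measures are regular (see \cite[Chapter 6]{BL00}), this also follows from the next statement.

\begin{proposition}[(R2) implies (R1) on the line]
If $\rmH=\R$, the set of non-regular measures is $\iota$-exceptional. Thus (R2) implies (R1), and $\iota_\sharp\mathfrak m$ is super-regular for every regular $\mathfrak m\in\cP_2(\cH)$.
\end{proposition}
\begin{proof}
On $\R$ the d.c.~hypersurfaces are points. So the non-regular measures are those with an atom, and they form the Borel set $\{\mu:(\mu\otimes\mu)(\{x=y\})>0\}$. Consider
\[
\Phi(Z):=\tfrac12\iint|Z(q)-Z(q')|\,\d\bbM(q)\,\d\bbM(q').
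\]
For an antisymmetric Borel function $s:\rmQ^2\to[-1,1]$, put $Y_s(q):=\int s(q,q')\,\d\bbM(q')$. Then
\[
\la Y_s,Z\ra_\cH=\tfrac12\iint s(q,q')\big(Z(q)-Z(q')\big)\,\d\bbM(q)\,\d\bbM(q')\le\Phi(Z).
\]
Hence $Y_s\in\partial\Phi(X)$ if $s(q,q')=\operatorname{sign}(X(q)-X(q'))$ wherever $X(q)\ne X(q')$.

If $\iota(X)$ has an atom, then $X$ is constant on $A_1\cup A_2$ for two disjoint sets of positive measure, because $\bbM$ is atomless. With $\operatorname{sign}0:=0$, both
\[
s(q,q'):=\operatorname{sign}(X(q)-X(q'))\qquad\text{and}\qquad
s':=s+\mathbf 1_{A_1\times A_2}-\mathbf 1_{A_2\times A_1}
\]
give subgradients, and $Y_{s'}-Y_s=\bbM(A_2)\ne0$ on $A_1$. So $X\in\Sigma(\Phi)$, and Lemma \ref{le:Z} applies. The last assertion follows because $\iota_\sharp\mathfrak m$ satisfies (R2) by definition.
\end{proof}

\subsubsection*{Iterated Wasserstein spaces}
The step from Corollary \ref{cor:Brenier} to Corollary \ref{cor:super} can be repeated. A $1$-Lipschitz map $p:\rmE\to\rmX$ induces the $1$-Lipschitz map
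\[
\tilde p:L^2(\rmQ,\bbM;\rmE)\to\cP_2(\rmX),\qquad\tilde p(Z):=(p\circ Z)_\sharp\bbM .
\]

\begin{proposition}[Iteration]
Every $p$-regular measure is $\tilde p$-liftable.
\end{proposition}
\begin{proof}
Let $\alpha=\tilde p(Z)$ be $p$-regular, let $\beta\in\cP_2(\rmX)$, and let $F$ be the map of Theorem \ref{thm:criterion}. For almost every $q$, the point $x=p(Z(q))$ is liftable, so some $w\in p^{-1}(F(x))$ satisfies $|Z(q)-w|=\sfd(x,F(x))$. These pairs $(q,w)$ form a Borel set. By the Jankov--von Neumann theorem, a Borel set has a universally measurable selection over its projection \cite[18.1]{Kec95}. Such a selection $W$ satisfies $\|Z-W\|_{L^2}=\sfW_{2,\sfd}(\alpha,\beta)$ and $\tilde p(W)=\beta$.
\end{proof}

Starting from $p=\ii$, we obtain at every depth a sufficient condition for unique Monge solutions. The source must be concentrated on measures satisfying the condition of the previous depth, and it must vanish on the exceptional sets of the current one. We do not construct such sources here. Sources with full support and unique Monge solutions are constructed at every depth in \cite{BPS25}, by means of an adapted version of the lift.

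\begin{thebibliography}{GKMS18}\small

\bibitem[AGS08]{AGS08}
L.~Ambrosio, N.~Gigli, G.~Savar\'e,
\emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem[BG00]{BG00}
V.~N.~Berestovskii, L.~Guijarro,
A metric characterization of Riemannian submersions,
\emph{Ann. Global Anal. Geom.} 18 (2000), 577--588.

\bibitem[BL00]{BL00}
Y.~Benyamini, J.~Lindenstrauss,
\emph{Geometric nonlinear functional analysis, Vol.~1}, American Mathematical Society, 2000.

\bibitem[BPS25]{BPS25}
M.~Beiglb\"ock, G.~Pammer, S.~Schrott,
A Brenier theorem on $(\cP_2(\dots\cP_2(H)\dots),\mathcal W_2)$ and applications to adapted transport,
arXiv:2509.03506, 2025.

\bibitem[Bre91]{Bre91}
Y.~Brenier,
Polar factorization and monotone rearrangement of vector-valued functions,
\emph{Comm. Pure Appl. Math.} 44 (1991), 375--417.

\bibitem[Car13]{Car13}
P.~Cardaliaguet,
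\emph{Notes on mean field games} (from P.-L.~Lions' lectures at the Coll\`ege de France), 2013.

\bibitem[CSS23]{CSS23}
G.~Cavagnari, G.~Savar\'e, G.~E.~Sodini,
A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces,
arXiv:2305.05211, 2023.

\bibitem[DU77]{DU77}
J.~Diestel, J.~J.~Uhl,
\emph{Vector measures}, American Mathematical Society, 1977.

\bibitem[EP25]{EP25}
P.~Emami, B.~Pass,
Optimal transport with optimal transport cost: the Monge--Kantorovich problem on Wasserstein spaces,
\emph{Calc. Var. Partial Differential Equations} 64 (2025).

\bibitem[Gig11]{Gig11}
N.~Gigli,
On the inverse implication of Brenier--McCann theorems and the structure of $(\cP_2(M),W_2)$,
\emph{Methods Appl. Anal.} 18 (2011), 127--158.

\bibitem[GKMS18]{GKMS18}
F.~Galaz-Garc\'\i a, M.~Kell, A.~Mondino, G.~Sosa,
On quotients of spaces with Ricci curvature bounded below,
\emph{J. Funct. Anal.} 275 (2018), 1368--1446; arXiv:1704.05428.

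\bibitem[GM96]{GM96}
W.~Gangbo, R.~J.~McCann,
The geometry of optimal transportation,
\emph{Acta Math.} 177 (1996), 113--161.

\bibitem[Kec95]{Kec95}
A.~S.~Kechris,
\emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[Pin26]{Pin26}
A.~Pinzi,
Optimal transport between laws of random probability measures and the strict Monge problem,
arXiv:2605.01816, 2026.

\bibitem[PS25]{PS25}
A.~Pinzi, G.~Savar\'e,
Totally convex functions, $L^2$-Optimal transport for laws of random measures, and solution to the Monge problem,
arXiv:2509.01768, 2025.

\bibitem[Vil09]{Vil09}
C.~Villani,
\emph{Optimal transport: old and new}, Springer, 2009.

\bibitem[Zaj79]{Zaj79}
L.~Zaj\'\i\v cek,
On the differentiation of convex functions in finite and infinite dimensional spaces,
\emph{Czechoslovak Math. J.} 29 (1979), 340--348.

\end{thebibliography}
\end{document}
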